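\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{problem}{Open Problem}

\title{Characterizing the exchange models that admit an\\ individually rational, efficient, and strategy-proof rule\\ when externalities are limited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We consider exchange without money in which both the feasible trades and what agents care about are left unspecified. Each agent cares primarily about some aspect of his trade, his allotment, and secondarily about the rest of it. We assume that agents come in types that can be replicated, and that overlapping trades can be told apart by the allotments of their common participants. Our main result determines all such models in which \textsl{individual rationality}, \textsl{Pareto efficiency}, and \textsl{strategy-proofness} are compatible for every population (Theorem~\ref{thm:main}). They are the models in which every closed and strongly connected family of allotments is a feasible trade. The top trading cycles (TTC) rule is then the only rule with these properties, even among random rules. In particular, the necessary condition of S\"onmez (1999) on the core is also sufficient. For reciprocal exchange of distinct objects, the classification leaves only the Shapley-Scarf housing market: each agent must trade one fixed package, must care primarily about nothing but what he receives, and may face no constraint other than pairwise compatibility (Theorem~\ref{thm:objects}).\smallskip

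\noindent\textbf{Keywords:} Core; externalities; feasibility constraints; housing markets; strategy-proofness; top trading cycles rule.\smallskip

\noindent\textbf{JEL codes:} C71, C78, D47, D62.
\end{abstract}

\section{Introduction}

In the housing market of Shapley and Scarf (1974), agents who own one house each exchange houses without money. With strict preferences, Gale's top trading cycles (TTC) algorithm finds the unique strong core allocation (Roth and Postlewaite, 1977). The resulting rule is \textsl{strategy-proof} (Roth, 1982), even for groups (Bird, 1984). No other rule is \textsl{individually rational}, \textsl{Pareto efficient}, and \textsl{strategy-proof} (Ma, 1994), and \textsl{pair efficiency} suffices for this conclusion (Ekici, 2024).

Small changes to the model can make the three properties incompatible. This happens in marriage markets (Alcalde and Barber\`a, 1994), when agents own several objects (S\"onmez, 1999; Konishi, Quint, and Wako, 2001), and when the length of trading cycles is bounded (Nicol\`o and Rodr\'iguez-\'Alvarez, 2012). Other changes are harmless. Klaus (2024) lets agents care about who receives their house, as in Klaus and Meo (2023). She shows that the characterization of the TTC rule survives if this concern is secondary for everyone, or primary for everyone, but that no rule exists once both kinds of preferences are admitted. She asks how far the characterization extends. Hong and Park (2022) study more general secondary concerns.

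S\"onmez (1999) found what the negative results have in common: on a rich domain, the three properties are compatible only if the strong core is essentially single-valued. Takamiya (2003) proved a converse for cores that are, in addition, always nonempty. These theorems translate the question into one about the core at all preference profiles. They do not say which models have such a core, nor whether anything other than a TTC algorithm can produce it.

We answer both questions for a large class of models. A model specifies which trades are feasible and which aspect of his trade, called his \emph{allotment}, is an agent's primary concern. Allotments can be ranked in any strict order, and all other aspects of an agent's trade may serve to break ties. We make two assumptions. First, agents belong to types, and the model treats the arbitrarily many agents of a type alike. Second, two overlapping trades differ in the allotment of some common participant. The class contains the standard models of housing, marriage, roommates, coalition and network formation, and balanced exchange of several distinct objects. It also contains every restriction of their feasible trades that does not depend on names.

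Each allotment has a set of \emph{partners}, the agents without whom it cannot be obtained. A \emph{circuit} is a family of allotments whose partner graph is closed and strongly connected. Every feasible trade is a circuit. Our main result is that \emph{the three properties are compatible for all populations if and only if every circuit is a feasible trade} (Theorem~\ref{thm:main}). In that case a TTC algorithm defines the only rule that has them. Otherwise, some market has two core allocations, and neither randomization nor a much weaker efficiency requirement helps. No symmetry, consistency, or non-bossiness is required of the rule.

The condition can be solved explicitly. If distinct objects are exchanged reciprocally and agents' primary concerns include their own bundles, then it holds only for Shapley-Scarf housing markets with a pairwise compatibility relation (Theorem~\ref{thm:objects}). Thus the housing market is the only positive case among these models. Moreover, no choice of feasible trades allows any concern other than consumption to become primary (Corollary~\ref{cor:housing}). Models with trades of bounded size, and models in which partnership is mutual, are all ruled out by one short argument (Corollary~\ref{cor:bounded}).

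The closest earlier classification is for coalition formation with a fixed population. There, P\'apai (2004) shows that the core is always a singleton exactly when the feasible coalitions are single-lapping, and Rodr\'iguez-\'Alvarez (2009) and Takamiya (2013) relate this structure to \textsl{strategy-proofness}. In that setting an agent's allotment is his entire coalition, which excludes housing markets. P\'apai (2007) characterizes fixed deal exchange rules for several objects under a weak efficiency requirement, and Theorem~\ref{thm:objects} has a similar flavor. Recent work keeps the housing market fixed and varies the admissible rankings, either of houses (Goel and Tamura, 2026) or of houses and recipients (Wang, 2026). We instead admit all rankings and vary what is ranked and what is feasible. Our algorithm is a version of the top covering algorithm of Alcalde and Revilla (2004), and the uniqueness argument adapts that of S\"onmez (1999). The main contribution is the proof that there are no other positive cases.

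Section~\ref{sec:model} presents the model. Section~\ref{sec:ttc} defines the TTC rule and establishes its properties. Section~\ref{sec:main} contains the characterizations. After a discussion of our assumptions, Section~\ref{sec:conclusion} concludes.

\section{The model}\label{sec:model}

\subsection{Exchange models with limited externalities}

Let $I$ be a countable set of \textbf{potential agents}, partitioned into \textbf{types}. Every type is infinite, and there may be only one type. A \textbf{relabeling} is a permutation of $I$ that preserves types and moves finitely many agents. We write $(j\,k)$ for the relabeling that exchanges two agents $j,k$ of the same type.

An \textbf{exchange model} consists of a set $T$ of feasible \textbf{trades} and a description of what agents care about. Each trade $t$ has a finite set $N(t)\subseteq I$ of at least two \textbf{participants}, and only finitely many trades have the same participants. The trades in which agent $i$ participates are partitioned into classes, called his \textbf{allotments}. We write $X_i$ for the set of his allotments and $t_i\in X_i$ for the one that contains $t$. Allotments of different agents are regarded as different. Throughout, we assume the following.

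\begin{description}
\item[(A1) Anonymity within types.] The group of relabelings acts on $T$, with $N(\pi t)=\pi N(t)$, and $\pi t=t$ whenever $\pi$ fixes each participant of $t$. Furthermore, $s_i=t_i$ implies $(\pi s)_{\pi(i)}=(\pi t)_{\pi(i)}$.
\item[(A2) Identification.] If two different trades $s,t$ have a common participant, then $s_i\neq t_i$ for some common participant $i$.
\end{description}

By (A1), relabelings also act on allotments, through $\pi(t_i):=(\pi t)_{\pi(i)}$. Assumption (A2) says that a group cannot obtain the same allotments from either of two disjoint groups of outsiders. It reflects private ownership of distinct objects.

\begin{example}[\textbf{Exchange models}]\label{ex:models}\
\begin{itemize}
\item[(a)] \emph{Housing.} Trades are trading cycles. They may be restricted in any way that depends only on the cyclic sequence of types. An allotment may record the house received, the recipient of one's own house, both, or the entire cycle.
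\item[(b)] \emph{Matching, coalitions, and networks.} Trades are pairs, coalitions, or connected undirected graphs. An allotment records an agent's mate, coalition, or neighbors.
\item[(c)] \emph{Consulting.} Trades are strongly connected directed graphs without loops. An allotment records an agent's out-neighbors, whom he gets to consult.
\end{itemize}
In each case, if two trades give the same allotments to all their common participants, then no link leads from these agents to any other participant. Connectedness then yields (A2).\hfill$\diamond$
\end{example}

A \textbf{population} is a finite set $N\subseteq I$. An \textbf{allocation} $a$ for $N$ is a set of trades whose sets of participants are disjoint subsets of $N$. The \textbf{outcome} of agent $i$ at $a$ is the trade $t\in a$ in which he participates, and then $a_i:=t_i$. If there is no such trade, his outcome is to be \textbf{idle}, and $a_i:=e_i$, his \textbf{endowment}. Let $X_i(N)$ consist of $e_i$ and the allotments that $i$ obtains at allocations for $N$.

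Each agent has a complete and transitive preference relation $\succeq_i$ over his outcomes. Externalities are thus limited to his own trade. Preferences are \textbf{lexicographic}: there is a linear order $\succeq_i^p$ on $X_i(N)$, his \textbf{primary order}, such that $a_i\succ^p_i b_i$ implies that he strictly prefers $a$ to $b$. Outcomes with the same allotment may be ranked in any way, with or without ties. An allotment $x$ is \textbf{acceptable} if $x\succ^p_i e_i$. A \textbf{market} is a population together with a preference profile.

A \textbf{domain} for $N$ is a product $\prod_{i\in N}\mathcal D_i$ of sets of lexicographic preferences such that every linear order on $X_i(N)$ is the primary order of some member of $\mathcal D_i$. For housing with all cycles feasible, examples are the classical domain and the demand lexicographic domain of Klaus (2024). If allotments record recipients, we obtain her supply lexicographic domain.

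\subsection{Partners and circuits}

The set of \textbf{partners} of an allotment $x\in X_i$ is
\[
P(x):=\Bigl(\bigcap_{t\in x}N(t)\Bigr)\setminus\{i\}.
\]
For instance, if $x$ is ``receive the house of $j$,'' then $P(x)=\{j\}$, since all other members of the cycle can be replaced by agents of the same types.

A \textbf{plan} $p$ assigns an allotment $p_i\in X_i$ to each member of a nonempty finite set $N(p)$. Its \textbf{graph} has an arc $i\to j$ whenever $i\in N(p)$ and $j\in P(p_i)$. A \textbf{circuit} is a plan that is closed, i.e., $P(p_i)\subseteq N(p)$ for all $i\in N(p)$, and whose graph is strongly connected.

\begin{lemma}\label{lem:partners}
Let $x\in X_i$, $t\in T$, and let $\pi$ be a relabeling.
\begin{itemize}
\item[(i)] $P(\pi x)=\pi P(x)$. If $\pi$ fixes $i$ and each agent in $P(x)$, then $\pi x=x$.
\item[(ii)] The plan $(t_j)_{j\in N(t)}$ is a circuit. In particular, $P(x)\neq\emptyset$.
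\end{itemize}
\end{lemma}

Part (i) is a standard fact about finite supports (see Gabbay and Pitts, 2002).

\begin{proof}[\textbf{Proof}]
(i) The first claim is immediate. For the second, it suffices to consider $\pi=(j\,k)$ with $j,k\notin P(x)\cup\{i\}$. There are $s,s'\in x$ with $j\notin N(s)$ and $k\notin N(s')$. Choose $l\notin N(s)\cup N(s')\cup\{j,k\}$ of the type of $j$. Then $(j\,l)$ fixes $s$ and $i$, and hence $x$. Likewise, $(k\,l)$ fixes $x$. So does $(j\,k)=(j\,l)(k\,l)(j\,l)$.

(ii) The plan is closed by the definition of partners. If it is not strongly connected, then no arc leaves some nonempty set $K\subsetneq N(t)$. Choose $\pi$ that fixes each agent in $K$ and sends $N(t)\setminus K$ outside $N(t)$. Then $\pi t\neq t$, the common participants of these trades are the agents in $K$, and by (i) they have the same allotments in both. This contradicts (A2).
\end{proof}

By (A2), different trades yield different circuits, so we identify each trade with its circuit.

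\begin{definition}[\textbf{Circuit completeness}]
An exchange model is \textbf{circuit complete} if every circuit is a trade.
\end{definition}

The classical housing model and the consulting model are circuit complete. The marriage model is not: a cycle in which each of four agents asks for the next one is a circuit, but not a marriage.

The \textbf{conflict set} of two plans is $C(p,q):=\{i\in N(p)\cap N(q):p_i\neq q_i\}$. A path never repeats an agent, and its \textbf{interior} consists of its agents other than the two ends. We will often use the following two facts.
\begin{description}
\item[(F1)] Let $w$ be a circuit and let $i_0\to\dots\to i_m$ be a path in a plan $p$, with $i_0\in N(w)$. If none of $i_0,\dots,i_{m-1}$ is in $C(w,p)$, then it is also a path in $w$.
\item[(F2)] Two different circuits with a common agent have a nonempty conflict set.
\end{description}
Fact (F1) follows by induction along the path, since $w$ is closed. Fact (F2) follows from (F1) and strong connectedness.

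\subsection{Properties of allocations}

An allocation $a$ is \textbf{individually rational} if $a_i\succeq^p_i e_i$ for all $i\in N$. It is \textbf{Pareto efficient} if no allocation makes all agents weakly better off and some agent strictly better off. It is \textbf{non-wasteful} if there is no trade within $N$ whose participants are all idle at $a$ and all find their allotments in that trade acceptable. Such a trade could be added to $a$ without affecting anyone else, so \textsl{Pareto efficiency} implies \textsl{non-wastefulness}.

\begin{definition}[\textbf{Primary core}]
A trade $t$ with $N(t)\subseteq N$ \textbf{blocks} $a$ if $t\notin a$ and $t_i\succeq^p_i a_i$ for all $i\in N(t)$. The \textbf{primary core} is the set of individually rational allocations that no trade blocks.
\end{definition}

By (A2), some participant of a blocking trade is strictly better off. Hence, the primary core is the strong core of the market in which agents care only about their allotments.

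\subsection{Rules and their properties}

A \textbf{rule} on a domain for $N$ assigns a lottery over allocations to each profile. It is \textbf{deterministic} if all these lotteries are degenerate. A rule is \textsl{individually rational}, \textsl{Pareto efficient}, or \textsl{non-wasteful} if every allocation that it selects with positive probability has that property.

A rule is \textbf{strategy-proof} if, whatever the others report, an agent's lottery under truth-telling first-order stochastically dominates his lottery under any other report. A deterministic rule is \textbf{group strategy-proof} if no group can misreport so that all its members are weakly better off and one is strictly better off.

The next lemma adapts the truncation argument of S\"onmez (1999) to lotteries and secondary preferences. See Takamiya (2013), Ehlers (2018), and Zhang (2020) for related versions.

\begin{lemma}\label{lem:core}
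Let $\varphi$ be an individually rational, non-wasteful, and strategy-proof rule on some domain. If $a$ is in the primary core at $\succeq$, then $\varphi(\succeq)$ selects $a$ with probability one.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Fix $a$. Call agent $i$ \emph{loose} at a profile if he trades at $a$ and has an acceptable allotment below $a_i$. We use induction on the number of loose agents. Let $b$ have positive probability under $\varphi(\succeq)$.

Suppose that $i$ is loose. He can report preferences whose primary order arises from $\succeq^p_i$ by moving $e_i$ directly below $a_i$. Then $a$ stays in the primary core and fewer agents are loose, so $a$ is selected with probability one. By \textsl{strategy-proofness}, $b_i\succeq^p_i a_i$. If $i$ is not loose and trades at $b$, then $b_i\succeq^p_i a_i$ by \textsl{individual rationality}.

Thus, any trade in $b\setminus a$ would block $a$, and so $b\subseteq a$. By \textsl{non-wastefulness}, $b=a$.
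\end{proof}

\section{The top trading cycles rule}\label{sec:ttc}

Consider a market with population $N$ in a circuit complete model. The \textbf{TTC algorithm} proceeds as follows.\smallskip

\noindent\textbf{Input.} The primary orders. Let $N_1:=N$.\smallskip

\noindent\textbf{Step $r$.} Each agent $i\in N_r$ picks the best element of $X_i(N)$ that is either $e_i$ or has all its partners in $N_r$. He points to these partners, or to nobody if he picks $e_i$. Choose a minimal nonempty set $K_r\subseteq N_r$ whose members point only to each other. Either $K_r$ consists of one agent who picked his endowment, and he stays idle, or the picks in $K_r$ form a circuit, and this trade is carried out. Let $N_{r+1}:=N_r\setminus K_r$, and continue if this set is nonempty.\smallskip

\noindent\textbf{Output.} The set of trades that were carried out.\smallskip

The next proposition shows that the output does not depend on the choice of the sets $K_r$. The \textbf{TTC rule} assigns this output to each market. For housing it is Gale's rule.

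\begin{proposition}\label{prop:ttc}
In a circuit complete model, the output of the TTC algorithm is the only allocation in the primary core. On every domain, the TTC rule is individually rational, Pareto efficient, and group strategy-proof.
\end{proposition}

\begin{proof}[\textbf{Proof}]
Let $a$ be the output. It is \textsl{individually rational}, since endowments can always be picked. Suppose that $t$ blocks $a$, and let $K_r$ be the first set that meets $N(t)$. Each $i\in K_r\cap N(t)$ could have picked $t_i$, so $a_i=t_i$. By (F2), $t$ is the trade of $K_r$, a contradiction. Hence, $a$ is in the primary core.

Now let $b\neq a$ be any allocation. By (F2), some agent has $b_i\neq a_i$. Let $K_r$ be the first set that contains such an agent. Again by (F2), each earlier set is an idle agent or a trade of $b$. Therefore, each $i\in K_r$ could have picked $b_i$, and
\begin{equation}\label{eq:first}
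a_i\succeq^p_i b_i\quad\text{for all }i\in K_r,\quad\text{with at least one strict comparison.}
\end{equation}
So $b$ does not Pareto dominate $a$. Moreover, either $b$ is not \textsl{individually rational} or the trade of $K_r$ blocks $b$. Hence, $b$ is not in the primary core.

Finally, suppose that a group $Q$ misreports, obtains $b\neq a$, and none of its members is worse off. By \eqref{eq:first}, $b_i=a_i$ for all $i\in Q\cap K_r$. The other members of $K_r$ report truthfully, so \eqref{eq:first} also holds for the reported orders. Then $b$ is not in the primary core at the reported profile, a contradiction.
\end{proof}

\section{Two characterizations and an impossibility result}\label{sec:main}

\begin{theorem}[\textbf{Characterization of exchange models}]\label{thm:main}
For an exchange model, the following statements are equivalent.
\begin{itemize}
\item[(a)] The model is circuit complete.
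\item[(b)] For every population and every domain, there is a deterministic rule that is individually rational, Pareto efficient, and group strategy-proof.
\item[(c)] For every population, there is on some domain a (possibly random) rule that is individually rational, non-wasteful, and strategy-proof.
\item[(d)] The primary core of every market contains exactly one allocation.
\item[(e)] The primary core of every market contains at most one allocation.
\end{itemize}
If they hold, then on every domain the TTC rule is the only individually rational, non-wasteful, and strategy-proof rule.
\end{theorem}

Proposition~\ref{prop:ttc} shows that (a) implies (b) and (d). Clearly, (b) implies (c), and (d) implies (e). By Lemma~\ref{lem:core}, (c) implies (e). The last sentence of the theorem follows from Proposition~\ref{prop:ttc} and Lemma~\ref{lem:core}. It remains to show that (e) implies (a).

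We assume (e) in Lemmas~\ref{lem:two}--\ref{lem:replace}. The idea is that whenever a market has two candidate core allocations, one of them must be blocked, and the blocking trade is a new feasible trade. The first two lemmas obtain new trades in this way. The next two show how to use them to change one allotment at a time.

A trade $w$ is \textbf{composed of} some given trades if each allotment in $w$ occurs in one of them.

\begin{lemma}\label{lem:two}
Let $s,t$ be trades, and let $C(s,t)$ be the disjoint union of nonempty sets $A$ and $B$. There is a trade $w$ composed of $s$ and $t$ such that
\[
\emptyset\neq C(w,s)\subseteq B\qquad\text{or}\qquad\emptyset\neq C(w,t)\subseteq A.
\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
Consider a market on $N(s)\cup N(t)$ in which exactly the allotments in $s$ and $t$ are acceptable. Agents in $A$ prefer their allotment in $s$, and agents in $B$ prefer their allotment in $t$. By (e), a trade $w$ blocks one of the individually rational allocations $\{s\}$ and $\{t\}$. By symmetry, let it block $\{s\}$. Then $w\neq s$, $w$ is composed of $s$ and $t$, and $C(w,s)\subseteq B$. If $w$ had no participant in common with $s$, it would use only allotments of $t$. By (F2) it would then equal $t$, which does meet $s$. So $w$ meets $s$, and $C(w,s)\neq\emptyset$ by (F2).
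\end{proof}

\begin{lemma}\label{lem:four}
Let $s,t$ be trades with $C(s,t)=\{k\}$. Let $r\in N(s)\setminus N(t)$, and suppose that $N(t)\not\subseteq N(s)$. There is a trade $w$ such that
\begin{itemize}
\item[(i)] $r,k\in N(w)$, $w_k=t_k$, and $C(w,s)=\{k\}$;
\item[(ii)] $w$ contains a path from $k$ to $r$ whose interior avoids $N(s)\setminus N(t)$.
\end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof}]
Choose $l\in N(t)\setminus N(s)$. Let $\pi$ fix $r$ and $l$ and send all other agents of $N(s)\cup N(t)$ outside this set. Define
\[
(u^1,u^2,u^3,u^4):=(s,\,t,\,\pi t,\,\pi s),\qquad (j_1,j_2,j_3,j_4):=(r,\,k,\,l,\,\pi(k)),
\]
with indices modulo $4$. The trades $u^1$ and $u^3$ have no common participant, and neither do $u^2$ and $u^4$. The only common participant of $u^4$ and $u^1$ is $r$, and that of $u^2$ and $u^3$ is $l$. Together with (F2), this gives $C(u^{m-1},u^m)=\{j_m\}$ for each $m$.

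Consider a market on the participants of the four trades in which exactly their allotments are acceptable. Agent $j_m$ has two acceptable allotments. Let his first choice be the one in $u^m$ and his second choice the one in $u^{m-1}$. Every other agent has one acceptable allotment.

By (e), a trade $w$ blocks $\{u^1,u^3\}$ or $\{u^2,u^4\}$. It is composed of the four trades, and $C(w,u^m)\subseteq\{j_m,j_{m+1}\}$ for each $m$. It is not itself one of them: if $u^m$ is not in the blocked allocation, then $u^{m+1}$ is, and $j_{m+1}$ prefers it. By (F2), $w$ therefore conflicts with every $u^m$ that it meets. In particular, it contains one of the agents $j_m$.

If $w$ gives $j_m$ his first choice, then it must conflict with $u^m$ at $j_{m+1}$, and so it gives $j_{m+1}$ his first choice. If $w$ gives $j_{m+1}$ his second choice, then it must conflict with $u^m$ at $j_m$, and so it gives $j_m$ his second choice. Hence, $w$ contains all four agents and gives all of them their first choices or all of them their second choices. In the latter case it blocks neither allocation. Thus, $C(w,u^m)=\{j_{m+1}\}$ for each $m$, and (i) holds.

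By (F1), a path from $j_m$ to $j_{m+1}$ in $u^m$ is also a path in $w$. Joining such paths for $m=2,3,4$ leads from $k$ to $r$ within $N(t)\cup N(\pi t)\cup N(\pi s)$. This set contains no agent of $N(s)\setminus N(t)$ other than $r$, which proves (ii).
\end{proof}

A plan $p$ is \textbf{rooted at} $r\in N(p)$ if every agent of $N(p)$ can be reached from $r$ in its graph. Its \textbf{frontier} $F(p)$ is the set of agents outside $N(p)$ who are partners of an allotment in $p$. Let $V(p):=N(p)\cup F(p)$. A trade $t$ \textbf{extends} $p$ if $N(p)\subseteq N(t)$ and $C(t,p)=\emptyset$; then $V(p)\subseteq N(t)$. Fact (F1) has the following consequence.
\begin{description}
\item[(F3)] Let $p$ be rooted at $r$ and let $s$ extend $p$. If $w$ is a trade with $r\in N(w)$ and $C(w,s)\cap N(p)=\emptyset$, then $w$ extends $p$.
\end{description}
A \textbf{return path} is a path from a frontier agent to the root whose interior avoids $V(p)$.

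\begin{lemma}\label{lem:return}
Let $p$ be a plan rooted at $r$ that some trade extends, and let $W\subseteq I$ be finite. Then some trade $s$ extends $p$, contains a return path from every agent in $F(p)$, and satisfies $N(s)\cap W\subseteq V(p)$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Among the trades that extend $p$, choose $s$ with return paths from as many frontier agents as possible. Suppose that $k\in F(p)$ has none. Let $t:=\pi s$, where $\pi$ fixes $k$ and sends all other participants of $s$ outside $N(s)$. Then $k$ is the only common participant, so $C(s,t)=\{k\}$ by (F2). Apply Lemma~\ref{lem:four} to $s$, $t$, and $r$ to obtain $w$.

By (F3), $w$ extends $p$. The return paths in $s$ from the other frontier agents avoid $k$, so by (F1) they are paths in $w$. The path in Lemma~\ref{lem:four}(ii) has its interior outside $N(s)\supseteq V(p)$, so it is a return path from $k$. This contradicts the choice of $s$.

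Finally, apply a relabeling that fixes each agent in $V(p)$ and sends the other participants of $s$ outside $W$. By Lemma~\ref{lem:partners}(i), the new trade still extends $p$ and has the required return paths.
\end{proof}

\begin{lemma}\label{lem:replace}
Let $s$ be a trade, $k\in N(s)$, and $y\in X_k\setminus\{s_k\}$. There is a trade $t$ with $t_k=y$ and $C(s,t)=\{k\}$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Call a trade $t$ \emph{suitable} if $t_k=y$ and $t$ contains, from each agent in $C(s,t)\setminus\{k\}$, a path to $k$ whose interior avoids $N(s)$. A suitable trade exists: apply Lemma~\ref{lem:return} to the plan that consists of $y$ alone, with $W=N(s)$. Choose a suitable $t$ with $|C(s,t)|$ minimal, and suppose that $A:=C(s,t)\setminus\{k\}$ is nonempty. Apply Lemma~\ref{lem:two} with $B=\{k\}$ to obtain $w$.\smallskip

\noindent\textbf{\textit{Case 1.}} $C(w,s)=\{k\}$. Then $w_k=y$, so $w$ is suitable. This contradicts minimality.\smallskip

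\noindent\textbf{\textit{Case 2.}} $\emptyset\neq C(w,t)\subseteq A$. The agents in $C(w,t)$ have the same allotments in $w$ and $s$. Hence, $w$ meets $s$ and $C(w,s)\subsetneq C(s,t)$. Moreover, $w\neq s$ because $k\notin C(w,t)$. By (F2), $C(w,s)\neq\emptyset$.

Let $l\in C(w,s)\setminus\{k\}$. Then $w_l=t_l$, and $t$ contains a path from $l$ to $k$ whose interior avoids $N(s)$. Outside $N(s)$, the trade $w$ uses only allotments of $t$. By (F1), this is a path in $w$. Thus, whether $C(w,s)$ contains $k$ or another agent, we have $k\in N(w)$. Since $k\notin C(w,t)$, we have $w_k=y$. So $w$ is suitable, again contradicting minimality.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Assume (e), let $c$ be a circuit, and fix $r\in N(c)$. Consider the restrictions of $c$ that are rooted at $r$ and are extended by some trade. The plan consisting of $c_r$ alone is one of them. Let $p$ be a maximal one. If $F(p)=\emptyset$, then $p=c$, and by (F2) the trade that extends it equals $c$.

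Otherwise, choose $k\in F(p)$ and let $p^+$ be obtained from $p$ by adding $c_k$. It is rooted at $r$. We obtain a contradiction by finding a trade that extends $p^+$.

Let $s$ be given by Lemma~\ref{lem:return} for $p$ and $W=N(c)$. If $s_k=c_k$, then $s$ extends $p^+$. If not, Lemma~\ref{lem:replace} gives a trade $t$ with $t_k=c_k$ and $C(s,t)=\{k\}$. If $r\in N(t)$, then $t$ extends $p^+$ by (F3). So suppose that $r\notin N(t)$.

We claim that $N(t)\not\subseteq N(s)$. Follow a path in $c$ from $k$ to $r$. The trade $t$ does not conflict with $c$ on $N(p^+)$, and $r\notin N(t)$. By (F1), the path therefore has a first agent $l$ outside $N(p^+)$, and $l\in N(t)$. If $l\in N(s)$, then $l\in N(s)\cap N(c)\subseteq V(p)$, and so $l\in F(p)\setminus\{k\}$. The return path from $l$ in $s$ avoids $k$, so by (F1) it is a path in $t$. This contradicts $r\notin N(t)$. Hence, $l\in N(t)\setminus N(s)$, as claimed.

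Lemma~\ref{lem:four} now gives a trade $w$ with $r\in N(w)$, $w_k=c_k$, and $C(w,s)=\{k\}$. By (F3), $w$ extends $p^+$.
\end{proof}

The markets in Lemmas~\ref{lem:two} and \ref{lem:four} are very simple. Hence, if a model is not circuit complete, two core allocations already arise in a market where nobody has more than two acceptable allotments. They persist when we add agents who find nothing acceptable, so the impossibility extends to all larger populations.\medskip

We next determine what circuit completeness means for the exchange of objects. Let each agent $i$ of type $\theta$ own the objects $H_i:=\{i\}\times L_\theta$, where $L_\theta$ is finite and nonempty. Relabelings act on objects through their owners. A \textbf{reallocation} among a finite set $S$ of at least two agents assigns each object owned in $S$ to exactly one member of $S$. It is \textbf{reciprocal} if every nonempty proper subset of $S$ receives some object owned by another member of $S$. If all agents end up with as many objects as they brought, then any exchange splits into reciprocal reallocations and idle agents.

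In an \textbf{object exchange model}, $T$ is any set of reciprocal reallocations that is invariant under relabeling. Allotments satisfy (A1), and trades that give an agent different bundles give him different allotments. An allotment may record anything else in addition.

Assumption (A2) then holds automatically. If two trades give the same bundles to their common participants, these agents receive only each other's objects. By reciprocity, they are all the participants of both trades, and the trades coincide.

\begin{definition}[\textbf{Shapley-Scarf model}]
An object exchange model is a \textbf{Shapley-Scarf model} if there are a nonempty \textbf{package} $G_\theta\subseteq L_\theta$ for each type and a \textbf{compatibility relation} $\rhd$ on types such that the following hold. Write $G_i:=\{i\}\times G_\theta$ for an agent $i$ of type $\theta$.
\begin{itemize}
\item[(i)] The trades are exactly the cycles of agents in which each type is in relation $\rhd$ to the next type, and in which each agent $i$ gives up $G_i$ and receives the package of the next agent.
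\item[(ii)] Trades that give an agent the same bundle give him the same allotment.
\end{itemize}
\end{definition}

\begin{theorem}[\textbf{Characterization of the housing market}]\label{thm:objects}
An object exchange model satisfies the equivalent statements of Theorem~\ref{thm:main} if and only if it is a Shapley-Scarf model.
\end{theorem}

\begin{proof}[\textbf{Proof}]
In a Shapley-Scarf model, the only partner of an allotment is the owner of the package received. Circuits are therefore cycles of compatible agents, and these are trades.

Conversely, consider a circuit complete object exchange model. If the bundle of an allotment of $i$ contains an object of $j\neq i$, then $j$ is one of its partners.\smallskip

\noindent\textbf{\textit{Step 1. Every allotment has exactly one partner.}} Suppose that some allotment in a trade $t$ has two partners. Let agent $u$ receive an object $h$ from $v\neq u$ in $t$. Let $Z$ be a directed cycle through the arc $u\to v$ in the graph of $t$. This graph is strongly connected and differs from $Z$, so some agent $i$ on $Z$ has an arc $i\to j$ that is not an arc of $Z$.

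Let $t'$ be a relabeled copy of $t$ on a disjoint set of agents, and denote the copy of an agent by a prime. Form a closed plan from $t$ and $t'$ with two changes. Agent $i$ gets $(j\,j')t_i$, and agent $u'$ gets $(v\,v')t'_{u'}$. This replaces the arc $i\to j$ by $i\to j'$ and the arc $u'\to v'$ by $u'\to v$.

Every agent of $t$ still reaches $i$. Every agent of $t'$ reaches $u'$, then $v$, and then $i$. Hence, the agents reachable from $i$ form a circuit. It contains $u$, because $Z$ is intact, and it contains $u'$, who is reached through $j'$. The bundle of $u'$ now contains $h$. So does the bundle of $u$, since $j\neq v$ if $i=u$. This circuit cannot be a trade, a contradiction. In particular, the graph of every trade is a cycle.\smallskip

\noindent\textbf{\textit{Step 2. Every agent always gives up the same package.}} Let $x\in X_i$ have partner $j$, and let $y\in X_j$. Choose $s\in x$ and $t\in y$. Relabel the participants of $t$ other than $j$ so that $N(s)\cap N(t)=\{j\}$. This does not affect which objects $j$ gives up in $t$.

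Let $k$ be the agent who points to $j$ in $t$, and let $j'$ be a new agent of the type of $j$. Give $k$ the allotment $(j\,j')t_k$, give $j'$ the allotment $(j\,j')s_j$, and give $j$ the allotment $t_j$. Everyone else keeps his allotment in $s$ or $t$. The resulting graph is a single cycle, so this plan is a trade. In it, only $i$ points to $j$. Hence, the objects that $i$ receives from $j$ at $x$ are exactly those that $j$ gives up at $y$.

Since $x$ and $y$ were arbitrary, each agent $j$ who can trade gives up one fixed nonempty set $G_j$. By (A1), these sets correspond to each other within a type. An allotment of $i$ with partner $j$ has the bundle $(H_i\setminus G_i)\cup G_j$. For types that never trade, choose any package.\smallskip

\noindent\textbf{\textit{Step 3. An allotment is determined by its partner.}} Let $x,x'\in X_i$ have the same partner, and let $t\in x$. Replacing $x$ by $x'$ in $t$ yields a circuit, and hence a trade. By Step~2, it has the same participants and bundles as $t$. So it is $t$, and $x=x'$. This proves (ii).

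Finally, write $\theta\rhd\theta'$ if an agent of type $\theta$ has an allotment whose partner has type $\theta'$. By (A1), the same is then true for any two distinct agents of these types. The circuits are thus exactly the cycles in (i).
\end{proof}

With one house per agent, we obtain a joint answer to the questions of which constraints and which externalities are admissible.

\begin{corollary}[\textbf{Housing markets with constraints and externalities}]\label{cor:housing}
Consider an exchange model whose trades are trading cycles of houses, and in which an agent's allotment determines the house he receives. An individually rational, Pareto efficient, and strategy-proof rule exists for every population if and only if
\begin{itemize}
\item[(i)] allotments record nothing but the house received, and
\item[(ii)] a cycle is feasible whenever each of its transfers occurs in some feasible cycle.
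\end{itemize}
The rule is then the TTC rule.
\end{corollary}

Reversing all cycles gives the corresponding result for allotments that determine the recipient of one's house. Condition (ii) admits constraints such as compatibility between types of donors and patients in kidney exchange. It excludes every binding constraint on a cycle as a whole, such as one on its length, its parity, or the number of borders that it crosses.

Our last result applies to all exchange models. Say that \textbf{partnership is mutual} if, in every trade $t$, $j\in P(t_i)$ implies $i\in P(t_j)$. This holds for all the models in Example~\ref{ex:models}(b).

\begin{corollary}[\textbf{Impossibility}]\label{cor:bounded}
Let $T\neq\emptyset$. Suppose that the number of participants of a trade is bounded, or that partnership is mutual. Then, for some population, no rule on any domain is individually rational, non-wasteful, and strategy-proof.
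\end{corollary}

\begin{proof}[\textbf{Proof}]
Take a trade $t$, an arc $u\to v$ of its graph, and a disjoint copy $t'$. Apply $(v\,v')$ to the allotments of $u$ and $u'$, so that the two copies of the arc become $u\to v'$ and $u'\to v$. In $t$, paths that start at $v$ or end at $u$ do not use the arc $u\to v$, and likewise in $t'$. The new plan is therefore a circuit. It has twice as many agents as $t$, and in it $v'$ does not point to $u$. If the size of trades is bounded, start with a largest trade. In either case, the circuit is not a trade, and Theorem~\ref{thm:main} applies.
\end{proof}

\section*{Discussion}

\subsection*{Theorem~\ref{thm:main} and S\"onmez (1999)}

Statement (e) is S\"onmez's necessary condition. For a fixed population it is not sufficient. With three roommates, the core never contains two allocations. But if their preferences are cyclic and all matches are acceptable, some agent is left idle, and by Lemma~\ref{lem:core} he can secure his second choice by declaring his first choice unacceptable. Theorem~\ref{thm:main} shows that this gap disappears once agents can be replicated: if cores are never multi-valued, then they are never empty.

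The relevant core is the primary one. With secondary preferences, the strong core may be multi-valued although the TTC rule has all three properties (Klaus, 2024). Theorem~\ref{thm:main} extends her characterization with \textsl{Pareto efficiency} to all circuit complete models and to random rules. It does not contain her results on \textsl{pair efficiency}, since swapping assigned houses has no counterpart in a general exchange model.

\subsection*{The role of the assumptions}

The possibility of replicating agents cannot be dropped. In a fixed small population, there are positive cases that violate Corollary~\ref{cor:housing}(ii).

\begin{example}[\textbf{A small market with a forbidden swap}]\label{ex:small}
Agents $1,2,3$ own houses $h_1,h_2,h_3$ and care only about the house they receive. Every cycle is feasible except the swap between $1$ and $3$. If agent $2$ ranks $h_2$ first, nobody trades. If he ranks $h_k$ first for some $k\neq2$, let $l$ be the third agent, make $h_k$ unacceptable for $l$, and apply Gale's algorithm.

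This rule is feasible and \textsl{individually rational}. Agents $1$ and $3$ cannot manipulate it, because Gale's rule is \textsl{strategy-proof}. Agent $2$ receives $h_k$ if $k$ accepts $h_2$, or if $k$ accepts $h_l$ and $l$ accepts $h_2$. In all other cases, the only feasible trade that can be acceptable to its participants is the swap between $2$ and $l$, and it is carried out if it is. Thus, agent $2$ gets the best house that feasibility and the others' \textsl{individual rationality} permit, and he cannot manipulate either.

If agent $2$ receives $h_k$, a Pareto improvement would leave him $h_k$ and would improve upon Gale's allocation in the modified market. Otherwise, at most one trade is acceptable to its participants. Hence, the rule is \textsl{Pareto efficient}.\hfill$\diamond$
\end{example}

Assumption (A2) cannot be dropped either. If agents care only about whether they trade, then a serial dictatorship over the individually rational allocations has all three properties, whatever the feasible trades. Finally, we require that every ranking of allotments is admissible. Restricting the rankings can restore existence, as in the domains of Wang (2026).

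\begin{problem}
Classify the models that satisfy (A1) but not (A2). They include models with gifts and with identical objects. For the latter, uniqueness already fails in housing markets (Klaus, 2026), and positive results are known under matroid constraints (Kawase, 2026).
\end{problem}

\section{Conclusion}\label{sec:conclusion}

For exchange models with replicable agents and identifiable trades, \textsl{individual rationality}, \textsl{Pareto efficiency}, and \textsl{strategy-proofness} determine both the rule and the structure of the market. They are compatible exactly when every circuit is feasible, and they then characterize the TTC rule. When agents exchange distinct objects reciprocally and their bundles are part of their primary concerns, this leaves only the housing market of Shapley and Scarf, with pairwise compatibility constraints and with externalities that matter only for breaking ties.

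\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Alcalde, J. and Barber\`a, S. (1994). Top dominance and the possibility of strategy-proof stable solutions to matching problems. \emph{Economic Theory} 4.
\item Alcalde, J. and Revilla, P. (2004). Researching with whom? Stability and manipulation. \emph{Journal of Mathematical Economics} 40.
\item Bird, C. G. (1984). Group incentive compatibility in a market with indivisible goods. \emph{Economics Letters} 14.
\item Ehlers, L. (2018). Strategy-proofness and essentially single-valued cores revisited. \emph{Journal of Economic Theory} 176.
\item Ekici, \"O. (2024). Pair-efficient reallocation of indivisible objects. \emph{Theoretical Economics} 19.
\item Gabbay, M. J. and Pitts, A. M. (2002). A new approach to abstract syntax with variable binding. \emph{Formal Aspects of Computing} 13.
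\item Goel, S. and Tamura, Y. (2026). TTC domains. arXiv:2501.15422.
\item Hong, M. and Park, J. (2022). Core and top trading cycles in a market with indivisible goods and externalities. \emph{Journal of Mathematical Economics} 100.
\item Kawase, Y. (2026). Top trading cycles with indifferences under matroid constraints. arXiv:2609.32337.
\item Klaus, B. (2024). Characterizing the top trading cycles rule for housing markets with lexicographic preferences when externalities are limited. arXiv preprint.
\item Klaus, B. (2026). On the difficulty of characterizing top trading cycles with identical houses. arXiv:2611.03251.
\item Klaus, B. and Meo, C. (2023). The core for housing markets with limited externalities. \emph{Economic Theory} 76.
\item Konishi, H., Quint, T., and Wako, J. (2001). On the Shapley-Scarf economy: the case of multiple types of indivisible goods. \emph{Journal of Mathematical Economics} 35.
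\item Ma, J. (1994). Strategy-proofness and the strict core in a market with indivisibilities. \emph{International Journal of Game Theory} 23.
\item Nicol\`o, A. and Rodr\'iguez-\'Alvarez, C. (2012). Transplant quality and patients' preferences in paired kidney exchange. \emph{Games and Economic Behavior} 74.
\item P\'apai, S. (2004). Unique stability in simple coalition formation games. \emph{Games and Economic Behavior} 48.
\item P\'apai, S. (2007). Exchange in a general market with indivisible goods. \emph{Journal of Economic Theory} 132.
\item Rodr\'iguez-\'Alvarez, C. (2009). Strategy-proof coalition formation. \emph{International Journal of Game Theory} 38.
\item Roth, A. E. (1982). Incentive compatibility in a market with indivisible goods. \emph{Economics Letters} 9.
\item Roth, A. E. and Postlewaite, A. (1977). Weak versus strong domination in a market with indivisible goods. \emph{Journal of Mathematical Economics} 4.
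\item Shapley, L. and Scarf, H. (1974). On cores and indivisibility. \emph{Journal of Mathematical Economics} 1.
\item S\"onmez, T. (1999). Strategy-proofness and essentially single-valued cores. \emph{Econometrica} 67.
\item Takamiya, K. (2003). On strategy-proofness and essentially single-valued cores: a converse result. \emph{Social Choice and Welfare} 20.
\item Takamiya, K. (2013). Coalitional unanimity versus strategy-proofness in coalition formation problems. \emph{International Journal of Game Theory} 42.
\item Wang, P. (2026). Preference domains for top trading cycles with limited externalities. arXiv:2612.50399.
\item Zhang, J. (2020). Strategy-proof allocation with outside option. arXiv:2009.05311.
\end{list}

\end{document}
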